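\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\sB{\mathcal{B}}
\newcommand\sD{\mathcal{D}}
\newcommand\sR{\mathcal{R}}
\newcommand\fp{\mathfrak{p}}
\renewcommand\phi{\varphi}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\Sym{Sym}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\begin{document}

\title{Commutative Semifields of Dimension Six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 12K10; Secondary: 13A35, 14M12, 51E15}

\begin{abstract}
For odd $q>2592$ there are exactly five isotopy classes of commutative
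semifields of order $q^6$ whose centre contains $\F_q$. They are
represented by the field and by the semifields of Albert, Dickson,
Budaghyan--Helleseth and Zhou--Pott. The classification was known when
the middle nucleus is larger than $\F_q$, and we settle the remaining
case. A factorization of the symmetric determinant of the semifield
produces base points of its squaring map. A Frobenius splitting, which
exists because there are no zero divisors, then determines their position.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\F_q$ be a finite field of odd characteristic $p$. A
\emph{commutative semifield} of dimension $n$ over $k$ is an
$n$-dimensional commutative $k$-algebra $S$, not necessarily associative,
with an identity and without zero divisors. Its product is determined by
the squaring map
\begin{equation}\label{eq:square}
a \;\mapsto\; a^2 \;=\; \bigl(a^TM_1a,\;\ldots,\;a^TM_na\bigr),
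\end{equation}
where $M_1,\ldots,M_n$ are symmetric $n\times n$-matrices over $k$. The
absence of zero divisors says that the origin is the only zero in $k^n$
of the \emph{determinant}
\begin{equation}\label{eq:det}
\Delta(t) \;=\; \det\bigl(t_1M_1+\cdots+t_nM_n\bigr).
\end{equation}
Quadratic maps (\ref{eq:square}) with this property are called
\emph{planar}. Two products $*$ and $\circ$ are \emph{isotopic} if
$E_1(a)*E_2(b)=E_3(a\circ b)$ for additive bijections $E_1,E_2,E_3$, and
\emph{strongly isotopic} if one can take $E_1=E_2$. The polarization of any
planar quadratic map is strongly isotopic to a commutative semifield.
Isotopy classes of semifields correspond to isomorphism classes of the
projective planes they coordinatize \cite{Al60}. Our aim is to list the
commutative ones for $n=6$.

The subject began in 1906 with the work of Dickson \cite{Di}. Many
families have been found since then \cite{Al52,BH,ZP,GK1}, and new ones
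are still appearing \cite{GK2}. Classification results are scarce.
Menichetti settled dimension three \cite{Me1}. He later applied the
Lang--Weil estimate to the determinant in order to treat prime dimensions
over large fields \cite{Me2}, although Nagy and Zhou \cite{NZ} have
recently found noncommutative counterexamples to the resulting statement
in dimension five. In composite dimension, the classifications known to
us are either computer searches for small $q$, such as \cite{LS}, or they
assume that the \emph{middle nucleus}
$$ N(S)\;=\;\{\,c\in S \;:\; (ac)b=a(cb)\ \text{ for all } a,b\in S\,\} $$
is large. This is a field containing $k$, and $S$ is a vector space over it.
For $n=6$ its order is therefore $q$, $q^2$, $q^3$ or $q^6$. For large
$q$, the case of order $q^3$ is covered by Ball, Blokhuis and Lavrauw
\cite{BBL,BL}, and the case of order $q^2$ by Marino and Pepe \cite{MP}.
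In those cases the matrices $M_i$ are simultaneously block diagonal over
an extension of $k$. No such structure is available when $N(S)=k$.

One semifield with $N(S)=k$ was found by Zhou and Pott \cite{ZP}, and it
will be our running example. It is given by the planar map
\begin{equation}\label{eq:ZP}
(x,y)\;\mapsto\;\bigl(x^{q+1}+\alpha y^{q^2+1},\;xy\bigr)
\qquad\text{on }\ \F_{q^3}\times\F_{q^3},
\end{equation}
where $\alpha\in k$ is a fixed non-square. We prove that there is no other
when $q$ is large.

\begin{Thm}\label{thm:new}
Let $q$ be odd, and let $S$ be a commutative semifield of dimension six
over $\F_q$ with middle nucleus $\F_q$. Suppose that $\Delta$ is reducible
over $\overline{\F}_q$, as is always the case for $q>2592$. Then $S$ is
strongly isotopic to (\ref{eq:ZP}).
\end{Thm}

Together with \cite{BBL,BL,MP}, this completes the classification over
large fields.

\begin{Thm}\label{thm:five}
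For odd $q>2592$, every commutative semifield of dimension six over $\F_q$
is isotopic to exactly one of the five entries of Table~\ref{table:five}.
In particular, there are exactly five isotopy classes of commutative
semifields of order $p^6$ for every prime $p>2592$.
\end{Thm}

\begin{table}[htb]
\begin{tabular}{llcc}
Semifield & Planar map & Centre & Middle nucleus\\
\hline
field & $z^2$ & $\F_{q^6}$ & $\F_{q^6}$\\
Albert & $z^{q^2+1}$ & $\F_{q^2}$ & $\F_{q^2}$\\
Dickson & $(x^2+\alpha y^{2q},\,xy)$ & $\F_q$ & $\F_{q^3}$\\
Budaghyan--Helleseth & $(x^{q+1}+\alpha y^{q+1},\,xy)$ & $\F_q$ & $\F_{q^2}$\\
Zhou--Pott & $(x^{q+1}+\alpha y^{q^2+1},\,xy)$ & $\F_q$ & $\F_q$
\end{tabular}
\medskip
\caption{The five classes. Here $z\in\F_{q^6}$ and $x,y\in\F_{q^3}$.}
\label{table:five}
\end{table}

The last three rows are written in the form used in \cite{ZP}. Their
planarity, centres and middle nuclei are given by Theorems 1--3 of that
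paper and the remark following them. Some restriction on $q$ is necessary
in Theorem~\ref{thm:five}, since the Cohen--Ganley semifield \cite{CG} of
order $3^6$ is not in the table. We have not tried to optimize the bound.

The proof proceeds as follows. In Section~\ref{sec:split} we attach
Frobenius splittings to $S$. They single out subvarieties of $\P^{n-1}$,
called strata, whose linear spans intersect like coordinate subspaces.
In Section~\ref{sec:tight} we study the base locus of the quadrics
(\ref{eq:square}). If $\Delta$ factors and $N(S)=k$, then the base locus
contains what we call a tight variety, and every tight variety is a
stratum. In Section~\ref{sec:points} we show that a tight point forces $S$
to be one of Albert's twisted fields. These three sections are valid
for all $n$.

Sections~\ref{sec:curves} and~\ref{sec:lines} treat $n=6$, where a tight
variety is a point or a curve. We show that, in the absence of tight
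points, the Galois orbit of a tight curve consists of three skew lines.
From these lines we recover the formula (\ref{eq:ZP}).

\section{Zero Divisors and Frobenius Splittings}\label{sec:split}

Fix a commutative semifield $S$ of dimension $n\geq 2$ over $k$, and let
$K$ be the algebraic closure of $k$. We extend the product to a symmetric
bilinear map $V\times V\to W$, where $V$ and $W$ are two copies of
$S\otimes_kK$. For subspaces $A,A'\subseteq V$ we write $AA'$ for the span
of all products. For $t\in W^*$, the matrix $M(t)=\sum t_iM_i$ represents
the form $(a,b)\mapsto t(ab)$. The \emph{base locus} is
$$ \sB\;=\;\{\,a\in\P(V)\;:\;a^2=0\,\}, $$
and the \emph{rank} of a point $a$ is $\dim aV$. We use the same letter for
a point and for a vector representing it.

The $q$-th power map of $K$ induces semilinear bijections $\phi$ of $V$ and
$W$, and $\phi(ab)=\phi(a)\phi(b)$. A subspace that is stable under
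$\phi^m$ has a basis fixed by $\phi^m$. We call a subspace
\emph{rational} if it is stable under $\phi$.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $A\subseteq V$ is a non-zero rational subspace, then $AV=W$
and $\dim A^2\geq\dim A$.
\item[(b)] No point of $\sB$ is fixed by $\phi^2$.
\item[(c)] Suppose that $N(S)=k$. If $K$-linear maps $E,E'\colon V\to V$
satisfy $(Ea)b=a(E'b)$ for all $a,b$, then $E$ is a scalar.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), note that $A$ contains a non-zero element of $S$, and
multiplication by it is a bijection $V\to W$. A vector fixed by $\phi^2$
has the form $x+\sqrt{\alpha}\,y$ with $x,y\in S$. If its square is zero,
then $xy=0$ and $x^2+\alpha y^2=0$, so $x=y=0$. This gives (b). The
condition in (c) is a linear system over $k$, so we may assume that $E$ and
$E'$ are defined over $k$. Setting $a=1$ or $b=1$ shows that both maps are
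multiplication by $c=E(1)$. Hence $c\in N(S)=k$.
\end{proof}

We next recall some facts about Frobenius splittings \cite{MR,BK}. Let
$R=K[x_1,\ldots,x_N]$. By a \emph{splitting} we mean an additive map
$\Phi\colon R\to R$ with $\Phi(1)=1$ and $\Phi(h^qu)=h\Phi(u)$ for all
$h,u\in R$. An ideal $I$ is \emph{compatible} if $\Phi(I)\subseteq I$.
Sums and intersections of compatible ideals are compatible. A compatible
ideal is radical, because $\Phi^e(h^{q^e})=h$. Its minimal primes are
compatible as well: each of them has the form $(I:h)$, and $uh\in I$
implies $h\Phi(u)=\Phi(h^qu)\in I$.

Let $T\colon R\to R$ be the additive map that sends
$c\,x^{q\beta}(x_1\cdots x_N)^{q-1}$ to $c^{1/q}x^\beta$ and all other
terms to zero. It satisfies $T(h^qu)=hT(u)$. The following link between
the Chevalley--Warning argument and splittings is known; compare
Fedder \cite{Fe} and Knutson \cite{Kn}.

\begin{Lemma}\label{lem:CW}
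Let $F_1,\ldots,F_s\in k[x_1,\ldots,x_N]$ be non-constant forms whose
product $F$ has degree $N$. Suppose that the number of their common zeros
in $k^N$ is prime to $p$. Then $\Phi(u)=c^{-1}T(F^{q-1}u)$ is a splitting
for some $c\in k^*$. Every factor of $F$ in $R$ generates a compatible ideal.
\end{Lemma}

\begin{proof}
Let $c$ be the coefficient of $(x_1\cdots x_N)^{q-1}$ in $F^{q-1}$, so that
$T(F^{q-1})=c$. As an element of $k$, the number of common zeros is
$\sum_{x\in k^N}\prod_i(1-F_i(x)^{q-1})$. A monomial sums to zero over
$k^N$ unless all its exponents are positive multiples of $q-1$. The sum
therefore equals $\pm c$, and so $c\neq 0$. If $\delta$ divides $F$, then
$\delta^q$ divides $F^{q-1}\delta u$, and $\delta$ divides $\Phi(\delta u)$.
\end{proof}

The lemma applies to the single form $\Delta$, which has one zero in $k^n$.

\begin{Cor}\label{cor:radical}
If $\Delta=\delta\delta'$ in $K[t]$, then $\delta$ and $\delta'$ are
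coprime and the ideal $(\delta,\delta')$ is radical.
\end{Cor}

\begin{proof}
The ideals $(\Delta)$ and $(\delta)+(\delta')$ are compatible, hence radical.
\end{proof}

Our main splitting lives on the coordinate ring $K[a,t]$ of $V\times W^*$.
Let $g_1,\ldots,g_n$ be the entries of the vector $M(t)a$, and put
$G=g_1\cdots g_n$. The $g_i$ are bilinear forms. They vanish simultaneously
at $(a,t)\in k^{2n}$ if and only if $a=0$ or $t=0$, so they have $2q^n-1$
common zeros. Lemma~\ref{lem:CW} gives a splitting
\begin{equation}\label{eq:Phi}
\Phi(u)\;=\;c^{-1}\,T(G^{q-1}u)
\end{equation}
of $K[a,t]$. From now on, compatibility refers to (\ref{eq:Phi}). This map
sends a form of bidegree $(d,e)$ to a form of bidegree $(d/q,e/q)$ or to
zero. It therefore restricts to splittings of $K[a]$ and of $K[t]$.

A closed subset $X$ of $\P(V)$ or of $\P(W^*)$ is called a \emph{stratum}
if its homogeneous ideal $I(X)$ is compatible. Here $I(\emptyset)$ is the
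irrelevant ideal. Unions, intersections and irreducible components of
strata are strata. Since compatible ideals are radical, any two strata
in the same space satisfy
\begin{equation}\label{eq:reduced}
I(X\cap X')\;=\;I(X)+I(X').
\end{equation}
We write $\langle X\rangle$ for the vector space spanned by $X$.

\begin{Lemma}\label{lem:span}
\begin{enumerate}
\item[(a)] For strata $X,X'\subseteq\P(V)$ we have
$\langle X\cap X'\rangle=\langle X\rangle\cap\langle X'\rangle$. The points
of a finite stratum are linearly independent.
\item[(b)] The subspaces $I(X)_1\subseteq W$, where $X$ runs over the
strata of $\P(W^*)$, form a distributive lattice under sum and
intersection. Distinct one-dimensional members of this lattice are
linearly independent.
\end{enumerate}
\end{Lemma}

\begin{proof}
The formula in (a) is dual to the degree one part of (\ref{eq:reduced}).
Applied to one point of a finite stratum and the set of the remaining
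points, it gives the independence. In (b), the map $X\mapsto I(X)_1$ turns
unions into intersections and, by (\ref{eq:reduced}), intersections into
sums. Its image is thus a distributive lattice. For distinct
one-dimensional members $\ell,\ell_1,\ldots,\ell_s$ we get
$\ell\cap\sum\ell_j=\sum(\ell\cap\ell_j)=0$.
\end{proof}

\begin{Lemma}\label{lem:curve}
Let $\Gamma\subseteq\P(V)$ be an irreducible curve that is a stratum. Then
$\Gamma$ has arithmetic genus at most one, and a finite stratum
$D\subset\Gamma$ has at most two points.
\end{Lemma}

\begin{proof}
The map $u\mapsto\Phi(u^{q/p})$ induces a Frobenius splitting of $\Gamma$
in the sense of \cite{BK}, compatible with $D$. By
\cite[Theorem 1.2.8]{BK}, every ample line bundle $\mathcal L$ on $\Gamma$
has $H^1(\Gamma,\mathcal L)=0$, and the restriction
$H^0(\Gamma,\mathcal L)\to H^0(D,\mathcal L)$ is surjective. Take
$\mathcal L=\mathcal O_\Gamma(x)$ for a smooth point $x$. By Riemann--Roch,
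$h^0(\mathcal L)=2-p_a(\Gamma)$. This number is at least $1$ and at least $|D|$.
\end{proof}

\section{The Symmetric Determinant and the Base Locus}\label{sec:tight}

We now locate strata inside the base locus. Let $\Gamma\subseteq\sB$ be an
irreducible closed subset of dimension $b$. Let $r$ be the rank of its
general point, and $\Gamma^\circ$ the open set of its points of rank $r$.
We define $\Sigma(\Gamma)\subset V\times W^*$ to be the closure of
$$ \{\,(a,t)\;:\;a\neq 0 \text{ represents a point of }\Gamma^\circ,\ \ t(aV)=0\,\}. $$
This variety is irreducible, and
\begin{equation}\label{eq:dimSigma}
\dim\Sigma(\Gamma)\;=\;(b+1)+(n-r).
\end{equation}
We say that $\Gamma$ is \emph{tight} if $r=b+2$. If $\Gamma$ is tight, then
so is $\phi(\Gamma)$.

\begin{Thm}\label{thm:tight}
We have $b+2\leq r\leq n-b-1$. In particular $\dim\sB\leq(n-3)/2$. If
$\Gamma$ is tight, then $\Gamma$ is a stratum. If $\Gamma=\{a\}$ is a tight
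point, then the linear subspace of $\P(W^*)$ defined by $aV\subset W$ is
a stratum as well.
\end{Thm}

\begin{proof}
A tangent vector $u$ to the cone over $\Gamma$ at $a$ satisfies $2au=0$.
This gives $r\leq n-b-1$. For the other assertions we compare the order of
vanishing of the splitting along $\Sigma(\Gamma)$ with the codimension, as
in \cite{LMP}.

Let $\fp\subset R=K[a,t]$ be the ideal of $\Sigma(\Gamma)$. By
(\ref{eq:dimSigma}) its height is $h=n+r-b-1$. Write $\fp^{[q]}$ for the
ideal generated by the $q$-th powers of the elements of $\fp$. As
$\fp R_\fp$ has $h$ generators,
\begin{equation}\label{eq:pigeon}
\fp^{h(q-1)+1}R_\fp\;\subseteq\;\fp^{[q]}R_\fp .
\end{equation}
Moreover, for $u\in R$,
\begin{equation}\label{eq:test}
G^{q-1}u\in\fp^{[q]}R_\fp\quad\Longrightarrow\quad\Phi(u)\in\fp .
\end{equation}
Indeed, $s^qG^{q-1}u\in\fp^{[q]}$ for some $s\notin\fp$, and applying $T$
gives $s\Phi(u)\in\fp$.

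All the $g_i$ lie in $\fp$. Consider $g=\sum a_ig_i=t(a^2)$. Its
differential at $(a,t)$ is $(u,\tau)\mapsto 2t(au)+\tau(a^2)$, and this is
zero at every point of $\Sigma(\Gamma)$. Since $\Sigma(\Gamma)$ is
generically smooth, it follows that $g\in\fp^2R_\fp$. Some coordinate, say
$a_1$, is not in $\fp$. Substituting $a_1g_1=g-\sum_{i\geq2}a_ig_i$, we find
$$ a_1^{q-1}G^{q-1}\;\equiv\;(g\,g_2\cdots g_n)^{q-1}
\pmod{g_2^q,\ldots,g_n^q}. $$
Hence $G^{q-1}\in\fp^{(n+1)(q-1)}R_\fp+\fp^{[q]}R_\fp$.

If $h\leq n$, then (\ref{eq:pigeon}) and (\ref{eq:test}) give
$1=\Phi(1)\in\fp$, which is absurd. Thus $h\geq n+1$, that is, $r\geq b+2$.
If $h=n+1$, then the same two statements give $\Phi(u)\in\fp$ for all
$u\in\fp$. The ideals $\fp\cap K[a]$ and $\fp\cap K[t]$ are then
compatible. The first is $I(\Gamma)$. When $\Gamma=\{a\}$, the second is
generated by $aV$.
\end{proof}

A singular point of a symmetric determinant comes either from a matrix of
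corank at least two or from a base point in the kernel of the matrix. For
nets of quadric surfaces this dichotomy is expressed by Salmon's
factorization of the discriminant; see \cite[\S 7]{PSV}. We apply it along
the intersection of two factors of $\Delta$. The first alternative is
handled by a divisibility argument for the adjugate matrix, of the kind
used by Dixon \cite{Dix}; see also \cite[\S 2]{PSV}.

\begin{Prop}\label{prop:exist}
If $N(S)=k$ and $\Delta$ is reducible over $K$, then $\sB$ contains a tight
variety.
\end{Prop}

\begin{proof}
Write $\Delta=\delta\delta'$ with non-constant forms $\delta,\delta'$. By
Corollary~\ref{cor:radical}, their common zero set $Z\subset W^*$ has pure
dimension $n-2$, and its ideal is $(\delta,\delta')$.

Suppose that the adjugate of $M=M(t)$ vanishes on $Z$. Then
$\adj M=\delta P+\delta'P'$, where $P$ and $P'$ are matrices of forms of
degrees $\deg\delta'-1$ and $\deg\delta-1$. The identity
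$M\adj M=(\adj M)M=\delta\delta'I_n$ shows that $\delta$ divides $MP'$ and
$P'M$. By comparing degrees, we obtain constant matrices $E,E'$ with
$$ MP'=\delta E,\qquad P'M=\delta E',\qquad MP=\delta'(I_n-E). $$
Computing $MP'M$ in two ways gives $EM=ME'$. This means that
$(E^Ta)b=a(E'b)$ for all $a,b\in V$, so $E$ is a scalar by
Lemma~\ref{lem:basic}(c). Then $E$ or $I_n-E$ is invertible. Taking
determinants, we see that $\Delta$ divides $\delta^n$ or $(\delta')^n$.
This is impossible because $\delta$ and $\delta'$ are coprime.

Consequently $M(t)$ has rank $n-1$ on a dense open subset $U$ of some
component of $Z$. The set
$$ \Sigma_0\;=\;\{\,(a,t)\;:\;t\in U,\ a\neq 0,\ M(t)a=0\,\} $$
is irreducible of dimension $n-1$. For $(a,t)\in\Sigma_0$ we have
$\adj M(t)=\kappa\,aa^T$ with $\kappa\neq0$. The differential of $\Delta$
at $t$ is therefore
$$ \tau\;\mapsto\;\operatorname{tr}\bigl(\adj M(t)\cdot M(\tau)\bigr)\;=\;\kappa\,\tau(a^2). $$
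It vanishes because $\delta(t)=\delta'(t)=0$. Hence $a^2=0$.

Let $\Gamma\subseteq\sB$ be the closure of the image of $\Sigma_0$ in
$\P(V)$. A dense open subset of $\Sigma_0$ lies in $\Sigma(\Gamma)$, so
(\ref{eq:dimSigma}) gives $r\leq b+2$. By Theorem~\ref{thm:tight},
$\Gamma$ is tight.
\end{proof}

\begin{Example}\label{ex:ZP}
Over $K$, the conjugates $x_i=x^{q^i}$ and $y_i=y^{q^i}$ become independent
coordinates, and the map (\ref{eq:ZP}) is given by the six quadrics
$$ x_ix_{i+1}+\alpha y_{i-1}y_i\quad\text{and}\quad x_iy_i
\qquad(i\in\Z/3). $$
We combine them with coefficients $s_i$ and $t_i$ respectively. Up to a
constant,
$$ \Delta\;=\;\bigl(t_0t_1t_2-\alpha(t_0s_1s_2+s_0t_1s_2+s_0s_1t_2)\bigr)^2
-4\alpha^3(s_0s_1s_2)^2 . $$
This is a product of two cubics over $k(\sqrt\alpha)$. They meet in the
linear space $\{s_0=t_0=0\}$, the quadric
$\{s_0=t_1t_2-\alpha s_1s_2=0\}$, and their conjugates. The base locus
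contains the line on which only $x_0$ and $y_1$ are non-zero. Along it, the
differentials of the six quadrics span
$\langle dx_1,\,dy_0,\,x_0\,dx_2+\alpha y_1\,dy_2\rangle$. Thus this line is
tight. Its three conjugates span $\P^5$. \qed
\end{Example}

\section{Tight Points and Twisted Fields}\label{sec:points}

Albert's commutative twisted fields \cite{Al52} are given by the maps
$z\mapsto z^{q^s+1}$ on $\F_{q^n}$, where $n/\gcd(n,s)$ is odd and greater
than one. Over $K$ such a map consists of the quadrics $z_iz_{i+s}$, so
every coordinate point is a base point of rank two. This property
characterizes twisted fields, for all $n$ and all odd $q$.

\begin{Thm}\label{thm:point}
If $\sB$ contains a tight point, then $S$ is strongly isotopic, by
$k$-linear maps, to one of Albert's commutative twisted fields.
\end{Thm}

\begin{proof}
Let $m$ be the size of the orbit of the tight point under $\phi$. We
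represent it by a vector $a_0$ fixed by $\phi^m$, and we set
$a_i=\phi^i(a_0)$ and $P_i=a_iV$ for $i\in\Z/m$. Each $P_i$ has dimension
two, and $a_ia_j\in P_i\cap P_j$. By Theorem~\ref{thm:tight} and
Lemma~\ref{lem:span}(a), the $a_i$ are a basis of a rational subspace $A$.
In particular $m\leq n$. Lemma~\ref{lem:basic}(a) says that
\begin{equation}\label{eq:planes}
\textstyle\sum_iP_i=W\qquad\text{and}\qquad\dim A^2\geq m .
\end{equation}

We first check that the $P_i$ are distinct. If not, their number $m'$ is a
proper divisor of $m$, and $n\leq 2m'\leq m\leq n$. Then $m=2m'$ and
$W=P_0\oplus\cdots\oplus P_{m'-1}$. It follows that $A^2$ is spanned by the
$m'$ products $a_ia_{i+m'}$, contrary to (\ref{eq:planes}).

Let $\Lambda$ be the set of one-dimensional spaces of the form
$P_i\cap P_j$. By Theorem~\ref{thm:tight} and Lemma~\ref{lem:span}(b), they
are linearly independent. Hence each $P_i$ contains at most two members of
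$\Lambda$. Each member lies in at least two of the $P_i$, so
$|\Lambda|\leq m$. On the other hand $A^2$ lies in the span of $\Lambda$,
so $|\Lambda|\geq m$. Equality must hold in all these counts. Thus every
$P_i$ is spanned by two members of $\Lambda$, and it meets exactly two
other $P_j$ non-trivially. Now (\ref{eq:planes}) gives $n=|\Lambda|=m$.

The relation $P_i\cap P_j\neq0$ is symmetric and invariant under
translation of the indices. For $i\neq j$ it therefore reads $j-i=\pm s$,
for some $s\in\Z/n$ with $2s\neq0$. The $n$ vectors $w_i=a_ia_{i+s}$ span
$V^2=W$, and $\phi(w_i)=w_{i+1}$. The elements of $S$ are the vectors
$\sum z^{q^i}a_i$ with $z\in\F_{q^n}$, and
$$ \Bigl(\sum_i z^{q^i}a_i\Bigr)^2\;=\;2\sum_i\bigl(z^{q^s+1}\bigr)^{q^i}w_i . $$
If $n/\gcd(n,s)$ were even, then some $z\neq0$ would satisfy
$z^{q^s}+z=0$, and the elements corresponding to $z$ and $1$ would have
product zero.
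\end{proof}

For $n=6$ the only possibility is $s=\pm2$. The product is then bilinear
over $\F_{q^2}$, and Lemma~\ref{lem:basic}(c) gives the following.

\begin{Cor}\label{cor:nopoint}
If $n=6$ and $N(S)=k$, then $\sB$ contains no tight point.
\end{Cor}

\section{Tight Curves and Their Conjugates}\label{sec:curves}

In this section and the next, let $n=6$, and suppose that $N(S)=k$ and that
$\Delta$ is reducible over $K$. Theorem~\ref{thm:tight} and
Corollary~\ref{cor:nopoint} tell us that
\begin{equation}\label{eq:standing}
\dim\sB\leq1,\quad\text{and every point of $\sB$ has rank at least $3$.}
\end{equation}
By Proposition~\ref{prop:exist} there is a tight curve $\Gamma_0$. Let
$\Gamma_i=\phi^i(\Gamma_0)$, for $i\in\Z/m$, be its distinct conjugates.
Rank cannot increase under specialization, so \emph{every} point of every
$\Gamma_i$ has rank exactly $3$. We shall see that the configuration in
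Example~\ref{ex:ZP} is the only one possible.

\begin{Thm}\label{thm:threelines}
We have $m=3$, and $\Gamma_0,\Gamma_1,\Gamma_2$ are lines that span $\P^5$.
\end{Thm}

The proof has two parts. We first use the splitting to make a short list of
configurations, and then we use the rank condition to discard all but one.
A \emph{vertex} is a point that lies on more than one of the $\Gamma_i$. The
vertices form a finite stratum, so they are linearly independent.

\begin{Lemma}\label{lem:list}
The curves $\Gamma_i$ form one of the following configurations:
\begin{enumerate}
\item three disjoint lines that span $\P^5$;
\item a closed polygon of $m$ lines, where $m\in\{4,5,6\}$;
\item a triangle of three smooth conics that span $\P^5$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $m\leq2$, then $\Gamma_0$ is defined over $\F_{q^2}$. Its normalization
has genus at most one by Lemma~\ref{lem:curve}, so it has an
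$\F_{q^2}$-point by the Hasse--Weil bound. This contradicts
Lemma~\ref{lem:basic}(b). Hence $m\geq3$.

Suppose that a vertex $a$ lies on three of the curves, say
$\Gamma,\Gamma',\Gamma''$. By (\ref{eq:reduced}), the finite schemes
$\Gamma\cap\Gamma'$ and $(\Gamma\cup\Gamma')\cap\Gamma''$ are reduced. The
Zariski tangent spaces of the three curves at $a$ are therefore
independent. But they are non-zero and lie in $\{u\in V:au=0\}/Ka$, which
has dimension two. So every vertex lies on exactly two curves.

Let $v$ be the number of vertices on $\Gamma_0$, and let
$d=\dim\langle\Gamma_0\rangle\geq2$. There are $mv/2$ vertices in all, and
$v\leq2$ by Lemma~\ref{lem:curve}. Adding one curve at a time and using
Lemma~\ref{lem:span}(a), we obtain
$$ m\,(d-v/2)\;=\;\dim\langle\Gamma_0\cup\cdots\cup\Gamma_{m-1}\rangle\;\leq\;6 . $$
If $v=0$, then $(m,d)=(3,2)$, and this is case (1). If $v=1$, then $m$ is
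even, so $m=4$. There are then two vertices, and they are fixed by
$\phi^2$, which is impossible.

Let $v=2$. Then either $d=2$ and $m\leq6$, or $(m,d)=(3,3)$. For $d=2$ the
lines form disjoint closed polygons. None of these is a triangle, since the
plane of a triangle would lie in $\sB$. This leaves case (2). For $d=3$
each $\Gamma_i$ spans a plane. That plane is not contained in $\sB$, which
is cut out by quadrics, so $\Gamma_i$ is a smooth conic. This is case (3).
\end{proof}

\begin{Lemma}\label{lem:polygon}
Case (2) does not occur.
\end{Lemma}

\begin{proof}
Let $e_i$, $i\in\Z/m$, be the vertices in cyclic order, so that
$e_i^2=e_ie_{i+1}=0$. They are a basis of a rational subspace $A$. For $m=4$
the space $A^2$ is spanned by $e_0e_2$ and $e_1e_3$, contrary to
Lemma~\ref{lem:basic}(a).

For $m=5$, the same lemma shows that the five products $e_ie_{i+2}$ are a
basis of $A^2$. Let $a=\lambda e_0+\mu e_1$ with $\lambda\mu\neq0$. The vectors
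$$ ae_2=\lambda e_0e_2,\qquad ae_3=\lambda e_0e_3+\mu e_1e_3,\qquad ae_4=\mu e_1e_4 $$
are independent, so they span $aV$. By linearity $e_0V\subseteq A^2$, and
the same holds for the other vertices. Hence $AV\subseteq A^2\neq W$, which
again contradicts Lemma~\ref{lem:basic}(a).

For $m=6$ the $e_i$ are a basis of $V$. The space $W=V^2$ is spanned by the
six vectors $u_i=e_{i-1}e_{i+1}$ and the three vectors
$d_i=d_{i+3}=e_ie_{i+3}$. Since $e_iV=\langle u_{i-1},u_{i+1},d_i\rangle$
has dimension three, none of these vectors is zero. The map $\phi$ is
transitive on the sides of the hexagon, so it rotates the hexagon by one
step in one of the two directions. It permutes the spaces $Ku_i$
accordingly. If three consecutive $u_i$ were dependent, then all six would
lie in a space of dimension at most two, and $\dim W\leq5$. So any three
consecutive $u_i$ are independent.

Let $a=\lambda e_0+\mu e_1$. The four vectors $ae_2,ae_5,ae_3,ae_4$ are
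dependent. After division by $\lambda\mu$, this gives the polynomial identity
$$ u_1\wedge u_0\wedge(\lambda d_0+\mu u_2)\wedge(\lambda u_5+\mu d_1)\;=\;0 . $$
The coefficient of $\lambda^2$ shows that $d_0\in\langle u_5,u_0,u_1\rangle$.
Likewise $d_i\in\langle u_{i-1},u_i,u_{i+1}\rangle$ for all $i$. The $u_i$
are therefore a basis of $W$. Now $d_0=d_3$ lies in
$\langle u_5,u_0,u_1\rangle\cap\langle u_2,u_3,u_4\rangle=0$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:conics}
Case (3) does not occur.
\end{Lemma}

\begin{proof}
Throughout the proof $\{i,j,l\}=\{0,1,2\}$. We label the vertices so that
$\Gamma_i$ passes through $e_j$ and $e_l$. Let $f_i$ be the point where the
tangents to $\Gamma_i$ at $e_j$ and $e_l$ meet. The $e_i$ and $f_i$ form a
basis of $V$. Put
$$ w_i=e_je_l,\qquad d_i=e_if_i,\qquad u_i=f_jf_l . $$
On the plane of $\Gamma_i$, the squaring map is the equation of $\Gamma_i$
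times a fixed vector. After scaling $f_i$ we thus have
$$ e_j^2=0,\qquad e_jf_i=0,\qquad f_i^2=-2w_i, $$
and $\Gamma_i$ is parametrized by $\lambda^2e_j+\lambda\mu f_i+\mu^2e_l$.
Lemma~\ref{lem:basic}(a) gives $\langle e_0,e_1,e_2\rangle V=W$, so the six
vectors $w_i,d_i$ are a basis of $W$.

Let $a=\lambda^2e_1+\lambda\mu f_0+\mu^2e_2$. The four vectors
$ae_2,ae_0,af_1,af_2$ are dependent. After removing monomial factors, we
obtain the identity
\begin{equation}\label{eq:wedge}
w_0\wedge(\lambda^2w_2+\lambda\mu d_0+\mu^2w_1)\wedge
(\lambda d_1+\mu u_2)\wedge(\lambda u_1+\mu d_2)\;=\;0 .
\end{equation}
The coefficients of $\lambda^4$ and $\mu^4$ show that
$u_1\in\langle w_0,w_2,d_1\rangle$ and $u_2\in\langle w_0,w_1,d_2\rangle$.
So the basis vector $d_0$ occurs only in the second factor of
(\ref{eq:wedge}), and therefore
\begin{equation}\label{eq:wedge2}
w_0\wedge(\lambda d_1+\mu u_2)\wedge(\lambda u_1+\mu d_2)\;=\;0 .
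\end{equation}
This gives $u_1\in\langle w_0,d_1\rangle$ and $u_2\in\langle w_0,d_2\rangle$.
The same argument on the other two conics shows that
$u_j\in\langle w_i,d_j\rangle$ whenever $i\neq j$. Using both values of
$i$, we get $u_j=c_jd_j$ with $c_j\in K$. The coefficient of $\lambda\mu$
in (\ref{eq:wedge2}) yields $c_1c_2=1$, and likewise $c_0c_1=c_0c_2=1$.
Hence $c_0=c_1=c_2=\pm1$. Replacing every $f_i$ by $-f_i$ if necessary, we
may assume that $u_i=-d_i$. But then
$$ \Bigl(\sum_i z_i^2e_i+\sum_i z_jz_lf_i\Bigr)^2
\;=\;2\sum_i z_i^2z_jz_l\,(d_i+u_i)\;=\;0 $$
for all $z\in K^3$. Thus $\sB$ contains a Veronese surface, contrary to
(\ref{eq:standing}).
\end{proof}

Lemmas~\ref{lem:list}, \ref{lem:polygon} and~\ref{lem:conics} together
prove Theorem~\ref{thm:threelines}.

\section{Three Skew Lines and the Zhou--Pott Semifield}\label{sec:lines}

It remains to reconstruct the product from the three lines. Write
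$\Gamma_i=\P(A_i)$, with indices in $\Z/3$. Then
$$ V=A_0\oplus A_1\oplus A_2,\qquad\phi(A_i)=A_{i+1},\qquad A_i^2=0 . $$
We denote the product in $\Sym^2V$ by $\odot$, so that
$A_i\odot A_j\cong A_i\otimes A_j$ for $i\neq j$. Multiplication maps the
$12$-dimensional space $\bigoplus_iA_i\odot A_{i+1}$ onto $W$. Its kernel
$\sR$, the space of relations, has dimension six. We set
$$ \sR_i\;=\;\sR\cap\bigl(A_i\odot(A_{i+1}\oplus A_{i-1})\bigr). $$

\begin{Lemma}\label{lem:relations}
We have $\dim\sR_i\leq3$ and $\dim\bigl(\sR\cap(A_i\odot A_{i+1})\bigr)\leq1$.
\end{Lemma}

\begin{proof}
The space $A_0V$ is the sum of the conjugate spaces $A_0A_1$ and $A_2A_0$.
Both claims thus follow from $\dim A_0V\geq5$. Suppose that
$\dim A_0V\leq4$. Since $A_0V+A_1V=W$, the subspace $A_0A_1$ of
$A_0V\cap A_1V$ has dimension at most two. Hence $W$ is the direct sum of
the three spaces $A_iA_{i+1}$, and each has dimension two. The rank of
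$a\in A_0$ is then the sum of the ranks of two $2\times2$-matrices that
depend linearly on $a$, namely those of $A_1\to A_0A_1$ and $A_2\to A_0A_2$.
The sum is $3$ for general $a$, so one of the matrices is always singular.
The other is singular for some $a\neq0$. This $a$ has rank at most two,
contrary to (\ref{eq:standing}).
\end{proof}

For each non-zero $a\in A_0$, multiplication by $a$ has a one-dimensional
kernel on $A_1\oplus A_2$. These kernels form a line bundle
$\mathcal O(-\varepsilon)$ on $\P(A_0)$, with $\varepsilon\geq0$. So there
is a homogeneous polynomial map $\nu\colon A_0\to A_1\oplus A_2$ of degree
$\varepsilon$ such that
\begin{equation}\label{eq:nu}
a\,\nu(a)=0\quad\text{and}\quad\nu(a)\neq0\qquad\text{for all }a\neq0 .
\end{equation}
It is unique up to a scalar, and we choose it to commute with $\phi^3$.

\begin{Lemma}\label{lem:linear}
The map $\nu$ is linear.
\end{Lemma}

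\begin{proof}
The map $a\mapsto a\odot\nu(a)$ embeds $\P(A_0)$ as a curve of degree
$\varepsilon+1$ in the Segre variety $\P(A_0)\times\P(A_1\oplus A_2)$. This
curve lies in $\P(\sR_0)$, which has dimension at most two. The Segre
variety is cut out by quadrics. If $\varepsilon\geq2$, it therefore contains
the plane of the curve. That plane would map onto $\P(A_0)=\P^1$, which is
impossible.

Suppose that $\varepsilon=0$. Write $\nu=u_1+v_2$ with $u_1\in A_1$ and
$v_2\in A_2$, and let $u_i,v_i\in A_i$ be the conjugates of these vectors.
Then $A_i(u_{i+1}+v_{i-1})=0$. The vectors $u=\sum u_i$ and $v=\sum v_i$
lie in $S$, and
$$ u^2\;=\;2\sum_iu_iu_{i+1}\;=\;-2\sum_iu_iv_{i-1}
\;=\;-2\sum_iv_iu_{i+1}\;=\;2\sum_iv_iv_{i-1}\;=\;v^2 . $$
Thus $(u+v)(u-v)=0$, and so $v=\pm u\neq0$. The relations now read
$u_iu_{i+1}=\mp u_iu_{i-1}$. The square of the three-dimensional rational
subspace $\langle u_0,u_1,u_2\rangle$ has dimension at most one, which
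contradicts Lemma~\ref{lem:basic}(a).
\end{proof}

The tensors $a\odot\nu(a)$ thus trace out a conic. They span $\sR_0$, which
has dimension exactly three. Write $\nu=\nu^++\nu^-$ with
$\nu^\pm\colon A_0\to A_{\pm1}$, and let $\nu_i=\phi^i\nu\phi^{-i}$ be the
conjugate map on $A_i$.

\begin{Lemma}\label{lem:rankone}
Both $\nu^+$ and $\nu^-$ have rank one.
\end{Lemma}

\begin{proof}
Neither map is zero, by the second inequality in
Lemma~\ref{lem:relations}. Suppose that $\nu^+$ is bijective. The argument
for $\nu^-$ is the same with the indices reversed.

Let $\pi_i^\pm\colon\sR_i\to A_i\odot A_{i\pm1}$ be the two projections. If
we identify $A_{i+1}$ with $A_i$ by the conjugate of $\nu^+$, then $\pi_i^+$
maps $\sR_i$ isomorphically onto the symmetric tensors in $A_i\otimes A_i$.
In particular, if $\pi_i^+(r)$ has rank one, then $r=a\odot\nu_i(a)$ for
some $a\in A_i$, and so $\pi_i^-(r)$ has rank at most one.

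The kernel $\sD$ of the sum map $\sR_0\oplus\sR_1\oplus\sR_2\to\sR$ has
dimension at least $9-6=3$. It consists of the triples $(r_0,r_1,r_2)$ with
\begin{equation}\label{eq:match}
\pi_i^+(r_i)\;=\;-\pi_{i+1}^-(r_{i+1})\qquad\text{for all }i .
\end{equation}
Here $r_{i+1}=0$ implies $r_i=0$. So each projection $\sD\to\sR_i$ is
injective, and hence bijective.

Fix a non-zero $a_0\in A_0$, and take the triple in $\sD$ with
$r_0=a_0\odot\nu(a_0)$. All its entries are non-zero. Using
(\ref{eq:match}) for $i=2$ and then for $i=1$, we find non-zero
$a_i\in A_i$ with $r_i=a_i\odot\nu_i(a_i)$. The tensor in (\ref{eq:match})
is non-zero and lies in both $a_i\odot A_{i+1}$ and $A_i\odot a_{i+1}$. It
equals $c_i\,a_i\odot a_{i+1}$ for some $c_i\neq0$. Therefore
$$ r_i\;=\;c_i\,a_i\odot a_{i+1}-c_{i-1}\,a_{i-1}\odot a_i . $$
Since the $r_i$ are relations, the vector $c_ia_ia_{i+1}\in W$ does not
depend on $i$. It follows that $\sB$ contains the smooth conic
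$$ \Bigl\{\,\sum_iz_ia_i\;:\;\sum_ic_i^{-1}z_iz_{i+1}=0\,\Bigr\}. $$
The projection of this conic to $\P(A_0)$ is the point $a_0$. Varying
$a_0$, we obtain infinitely many curves in $\sB$, contrary to
(\ref{eq:standing}).
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:new}]
An absolutely irreducible polynomial of degree $d$ over $\F_q$ has a zero
over $\F_q$ whenever $q>2d^4$, by Cafure and Matera \cite[Theorem 5.4]{CM}.
If $\Delta$ were irreducible over $K$, then so would be
$\Delta(1,t_2,\ldots,t_6)$, which has no zero over $k$. Hence $\Delta$ is
reducible for $q>2\cdot6^4=2592$.

Now let $\Delta$ be reducible, so that the preceding results apply. By
Lemma~\ref{lem:rankone} and (\ref{eq:nu}), the kernels of $\nu^-$ and
$\nu^+$ are spanned by vectors $e_0$ and $f_0$ that form a basis of $A_0$.
We choose them fixed by $\phi^3$, and we let $e_i,f_i\in A_i$ be their
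conjugates. Put $u=\nu(e_0)\in A_1$ and $v=\nu(f_0)\in A_2$. Expanding
(\ref{eq:nu}) gives
$$ e_0u=0,\qquad f_0v=0,\qquad e_0v+f_0u=0 . $$
Both $e_0\odot u$ and $\phi(v)\odot f_1$ are non-zero relations in
$A_0\odot A_1$. They are proportional by Lemma~\ref{lem:relations}. So $u$
is a non-zero multiple of $f_1$, and $v$ is a non-zero multiple of $e_2$.
The factors lie in $\F_{q^3}$. After conjugating, our relations become
$$ e_if_{i+1}=0,\qquad f_{i+1}f_{i+2}=\beta^{q^i}e_ie_{i+1}
\qquad\text{for some }\beta\in\F_{q^3}^* . $$
The six vectors $w_i=e_ie_{i+1}$ and $w_i'=e_if_{i-1}$ therefore span $W$,
and so they are a basis. The elements of $S$ are the vectors
$a=\sum_i\bigl(x^{q^i}e_i+y^{q^i}f_{i-1}\bigr)$ with $x,y\in\F_{q^3}$, and
$$ a^2\;=\;2\sum_i\Bigl(\bigl(x^{q+1}+\beta y^{q^2+1}\bigr)^{q^i}w_i
+(xy)^{q^i}w_i'\Bigr). $$
This is (\ref{eq:ZP}) with $\beta$ in place of $\alpha$.

In these coordinates the product of $(x,1)$ and $(x,-1)$ is
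$(x^{q+1}-\beta,0)$. As $\gcd(q+1,q^3-1)=2$, the elements $x^{q+1}$ are
exactly the squares in $\F_{q^3}$. Hence $\beta$ is a non-square. So is
$\alpha$, and thus $\beta/\alpha=c^{q+1}$ for some $c\in\F_{q^3}^*$.
Replacing $x$ by $cx$ and rescaling the two components gives (\ref{eq:ZP}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The orders of the centre and of the middle nucleus are isotopy invariants,
so the five rows of Table~\ref{table:five} are pairwise non-isotopic. Let
$S$ be any commutative semifield of dimension six over $\F_q$. If
$|N(S)|=q$, then $S$ belongs to the last row by Theorem~\ref{thm:new}.

Marino and Pepe \cite{MP} prove that, for odd $q$ with $q^2>2\cdot3^8$,
there are exactly three isotopy classes of commutative semifields of order
$q^6$ with centre containing $\F_q$ and middle nucleus containing
$\F_{q^2}$. These must be the first, second and fourth rows. This settles
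the cases $|N(S)|=q^2$ and $|N(S)|=q^6$.

Finally, let $|N(S)|=q^3$. By \cite{BBL,BL}, a commutative semifield of odd
order $q^{2m}$, with middle nucleus $\F_{q^m}$ and centre containing
$\F_q$, is isotopic to a Dickson semifield if $q\geq4m^2-8m+2$. For $m=3$
the bound is $14$. So $S$ is isotopic to the semifield given by
$(x^2+\alpha\,\sigma(y)^2,\,xy)$ for an automorphism $\sigma\neq1$ of
$\F_{q^3}$. Its centre is the fixed field of $\sigma$, so $\sigma(y)$ is
$y^q$ or $y^{q^2}$. The second choice turns into the first if we raise the
first component to the $q$-th power, exchange $x$ and $y$, and rescale.
Hence $S$ belongs to the third row.
\end{proof}

We end with the corresponding count of planar maps. Two of them are
\emph{equivalent} if they differ by invertible $\F_p$-linear maps of the
source and the target, that is, if their products are strongly isotopic.

\begin{Cor}
For every prime $p>2592$ there are exactly six equivalence classes of planar
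quadratic maps $\F_p^6\to\F_p^6$.
\end{Cor}

\begin{proof}
By Coulter and Henderson \cite[Theorem 2.6]{CH}, isotopic commutative
semifields are strongly isotopic if the middle nucleus has odd degree over
the centre. This applies to every row of Table~\ref{table:five} except the
fourth. The isotopy class in the fourth row contains exactly two strong
isotopy classes: at most two by the same theorem of \cite{CH}, and at least
two by \cite[\S 3]{ZP}.
\end{proof}

\end{document}
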